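\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Assertion}[equation]{Assertion}
\newtheorem{Observation}[equation]{Observation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cl}{\mathfrak{C}_{2,1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bz}{\overline{z}}
\newcommand{\bw}{\overline{w}}
\newcommand{\bze}{\overline{\zeta}}
\newcommand{\bZ}{\overline{Z}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eq}[1]{\overset{#1}{\;=\;}}

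\title[A short proof of convergent Poincar\'e-Moser reduction]
{A Short Proof of Convergent Poincar\'e-Moser Reduction
for Levi Degenerate Hypersurfaces $M^5\subset\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the convergent normal form theorem of
Kol\'a\v{r}-Kossovskiy and Foo-Merker-Ta for real analytic
$2$-nondegenerate hypersurfaces $\{\rho=0\}\subset\C^3$ of constant
Levi rank $1$.

Firstly, we observe that the normalization conditions on a chart $\Phi$
amount to one ideal membership, in which $\rho_0$ defines the model:
\[
\rho\circ\Phi\,\in\,
\big(\rho_0,\ \zeta,\ z^5,\ z^4\bz^3,\ z^3\bz^4,\
z^3\bz^2\bze,\ z^3\bze^2\big).
\]

Secondly, we solve this formally. In each weight, the problem reduces
to a square linear system on the plane $\{\zeta=0\}$.

Thirdly, we show that the formal solution itself converges, by
integrating one vector field and applying the implicit function theorem.

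All computations are done by hand and appear in the text.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\Cl$ be the class of real analytic ($\mathcal{C}^\omega$)
hypersurfaces $M^5\subset\C^3$ that are $2$-nondegenerate and of Levi
rank $1$ at every point. In coordinates $Z=(z,\zeta,w=u+iv)$, we write
them as graphs $u=F(z,\zeta,\bz,\bze,v)$. The flat member of the class
is the tube over the light cone, which has the rational equation of
Gaussier-Merker~\cite{GM} and Fels-Kaup~\cite{FK}:
\[
u\,=\,\frac{z\bz+\frac12\,\bz^2\zeta+\frac12\,z^2\bze}{1-\zeta\bze}
\,=:\,m(z,\zeta,\bz,\bze).
\]

Absolute parallelisms for $\Cl$ were constructed in~\cite{IZ,MS,Po},
and partial normal forms in~\cite{Eb,BK}. A complete convergent normal
form, analogous to that of Chern-Moser~\cite{CM}, was found by
Kol\'a\v{r}-Kossovskiy~\cite{KK}. They develop the formal theory first
and then obtain convergence by means of chains.
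Foo-Merker-Ta~\cite{FMT} reach the same normal form in the opposite
order. They construct chains by prolongation to jet spaces, normalize
along a chain by a long sequence of biholomorphisms, and end with
uniqueness.

Our goal is a short, self-contained proof of the Main Theorem
of~\cite{FMT}. As in~\cite{KK,FMT}, we use the weights:
\[
[z]=[\bz]=1,\qquad [\zeta]=[\bze]=0,\qquad [w]=[\bw]=2.
\]
The symbol $\W(k)$ denotes a series whose monomials all have weight
$\geqslant k$. The symbol $\OO(k)$ refers to the ordinary order, counted
in the variables shown as subscripts if there are any.

\begin{Theorem}\label{main}
{\bf [Main]} Let $M=\{u=F\}$ be in $\Cl$, with $0\in M$.

\smallskip\noindent{\bf (1)}
Some biholomorphism fixing $0$ normalizes $M$, that is, sends it to a
hypersurface:
\begin{equation}\label{NF}
\begin{aligned}
u=m&+2\Re\big\{\big(z^3\bze^2+3\,z^2\bz\zeta\bze^2\big)
F_{3,0,0,2}(v)\big\}\\
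&+2\Re\big\{z^5\bze\,F_{5,0,0,1}(v)+z^4\bze^2F_{4,0,0,2}(v)
+z^3\bz^2\bze\,F_{3,0,2,1}(v)\\
&\hspace{4cm}+z^3\bz\bze^2F_{3,0,1,2}(v)+z^3\bze^3F_{3,0,0,3}(v)\big\}\\
&+z^3\bz^3\,\OO_{z,\bz}(1)+\bz^3\zeta\,\OO_{z,\zeta,\bz}(3)
+z^3\bze\,\OO_{z,\bz,\bze}(3)
+\zeta\bze\,\OO_{z,\bz}(3)\,\OO_{z,\zeta,\bz,\bze}(2).
\end{aligned}
\end{equation}

\smallskip\noindent{\bf (2)}
At most one normalizing biholomorphism has the form:
\begin{equation}\label{shape}
z'=z+f,\qquad \zeta'=\zeta+g,\qquad w'=w+h,\qquad
f_w(0)=0=\Im h_{ww}(0),
\end{equation}
with $f=\W(2)$, $g=\W(1)$, $h=\W(3)$. There is one if and only if
$F=m+\W(3)$.

\smallskip\noindent{\bf (3)}
If $F=z\bz+\OO(3)$, exactly one normalizing biholomorphism satisfies
$z'=z+\OO(2)$ and $w'=w+\OO(3)$.
\end{Theorem}

Set $G:=F-m=\sum G_{a,b,c,d}(v)\,z^a\zeta^b\bz^c\bze^d$. Within $\Cl$,
we will see that~\eqref{NF} is equivalent to the following
{\sl normalization conditions}, whose conjugates follow by reality:
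\begin{equation}\label{cond}
\begin{gathered}
G_{a,0,c,d}\equiv0\qquad(a\leqslant2;\ \ c,d\geqslant0),\\
G_{3,0,0,1}\equiv G_{4,0,0,1}\equiv G_{3,0,1,1}\equiv
G_{4,0,1,1}\equiv G_{3,0,3,0}\equiv0.
\end{gathered}
\end{equation}

The last sentence of (2) calls for a comment. In~\cite{FMT}, the
theorem is stated for:
\begin{equation}\label{prelim}
F=z\bz+\tfrac12\,\bz^2\zeta+\tfrac12\,z^2\bze+z\bz\zeta\bze+\OO(5).
\end{equation}
This alone does not guarantee a normalizing map of the
form~\eqref{shape}. Indeed, such maps do not change the weight $2$ part
of $F=m(z,\zeta+\zeta^3,\bz,\bze+\bze^3)$, which
satisfies~\eqref{prelim}. The condition $F=m+\W(3)$ must therefore be
understood. It holds in the prenormalized coordinates of~\cite{FMT}, by
Lemma~\ref{slice} below. Part (3) supplies existence and uniqueness
for {\em every} $F$ as in~\eqref{prelim}.

Three features make the proof short.

\medskip\noindent{\bf A1.}
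The conditions~\eqref{cond} define an {\em ideal}
(Section~\ref{S-ideal}). So the target hypersurface is no longer an
unknown, and we may use any defining function and any convenient
variables. The formal theory then comes down to a count of equations
and a short kernel computation on $\{\zeta=0\}$
(Section~\ref{S-linear}).

\medskip\noindent{\bf A2.}
Levi degeneracy is used as a {\em first} order equation. One explicit
change of coordinates then shows that $M$ is a perturbation of the
model (Section~\ref{S-adapted}).

\medskip\noindent{\bf A3.}
The formal normalizing map is shown to converge directly
(Section~\ref{S-conv}). We neither compute the equations of chains nor
normalize a second time, step by step, along a chain.

\medskip

Several ideas are borrowed. The induction on weights is
Moser's~\cite{CM}. Its use with $[\zeta]=0$ comes from~\cite{KK}, and
versions of Lemmas~\ref{slice} and~\ref{equiv} appear in~\cite{KK,FMT}.
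The equation of Lemma~\ref{HJ} is the first of the two studied by
Merker-Nurowski~\cite{MN}. The vector field of Section~\ref{S-conv} is
a variant of the direction field of Zaitsev~\cite{Za}, from which the
chains of~\cite{KK} are built. The last step of that section is the
classical reflection argument for finitely nondegenerate
hypersurfaces~\cite{BER}. None of these results is assumed here, nor
are the general convergence theorems of~\cite{LS,OSV}.

\section{\bf $\Cl$ Hypersurfaces and Their First Order Equation}

We treat $Z$ and $\bZ$ as independent variables, and we write
$R\circ\Phi:=R\big(\Phi(Z),\overline{\Phi}(\bZ)\big)$. For the model, we
record:
\begin{equation}\label{model}
\rho_0:=2m-w-\bw,\qquad
m_z=\frac{\bz+z\bze}{1-\zeta\bze},\qquad 2\,m_\zeta=m_z^2.
\end{equation}

Let $M=\{\rho=0\}$ pass through $0$, with $\rho$ real and
$\rho_w(0)\neq0$. Solve $\rho=0$ as $w=Q(z,\zeta,\bZ)$. We recall how
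the standard definitions read in terms of $Q$
(see~\cite{BER} or~\cite[Sec.~3]{FMT}). The Levi form of $M$ is
everywhere degenerate when:
\begin{equation}\label{Levi}
\det\frac{\partial(Q,Q_z,Q_\zeta)}{\partial(\bz,\bze,\bw)}\equiv0.
\end{equation}
Such an $M$ is $2$-nondegenerate at $0$ when the $2$-jet of $Q$ in
$(z,\zeta)$ at $(0,0)$, viewed as a function of $\bZ$, has rank $3$ at
$0$. The slice $M\cap\{\zeta=0\}$ is Levi nondegenerate at $0$ when:
\begin{equation}\label{rank1}
\det\frac{\partial(Q,Q_z)}{\partial(\bz,\bw)}(0)\neq0.
\end{equation}

\begin{Lemma}\label{HJ}
If $M\in\Cl$ satisfies~\eqref{rank1}, there is a holomorphic function
$K$ such that:
\[
Q_\zeta=K(z,\zeta,Q,Q_z),
\]
and the map $\bZ\mapsto(Q,Q_z,Q_{zz})(0,0,\bZ)$ is biholomorphic near
$0$.
\end{Lemma}

\begin{proof}
By~\eqref{rank1}, $(z,\zeta,Q,Q_z,\bze)$ are coordinates on the space of
the $(z,\zeta,\bZ)$. In these coordinates, \eqref{Levi} says that
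$Q_\zeta$ is independent of $\bze$, which gives $K$. By differentiation,
the whole $2$-jet of $Q$ in $(z,\zeta)$ is a function of
$(z,\zeta,Q,Q_z,Q_{zz})$. Hence $(Q,Q_z,Q_{zz})$ has rank $3$ in $\bZ$.
\end{proof}

\section{\bf Adapted Charts}\label{S-adapted}

A {\sl chart} at $p\in M$ is a biholomorphic germ
$\Phi\colon(\C^3,0)\to(\C^3,p)$. We call a hypersurface {\sl adapted} if
its equation is $u=m+\W(3)$, and a chart $\Phi$ {\sl adapted} if
$\Phi^{-1}(M)$ is.

Consider an equation $w=A+\W(3)$, where $A$ has weight $2$ and only the
remainder involves $w$. By iteration, its solution is again of the form
$w=A+\W(3)$, and the same is true with $u$ in place of $w$. So a
hypersurface is adapted if and only if it has a defining function
$\rho_0+\W(3)$, if and only if $Q=-\bw+2m+\W(3)$.

Let $\U$ be the set of formal maps:
\[
\phi(Z)=\big(z+\W(2),\ \zeta+\W(1),\ w+\W(3)\big).
\]
They are characterized by $R\circ\phi=R+\W(k+1)$ for all $k$ and all
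$R=\W(k)$, so they form a group. The dilations:
\[
\delta_\lambda(Z):=\big(\lambda z,\ (\lambda/\overline{\lambda})\,\zeta,\
\lambda\overline{\lambda}\,w\big)\qquad(\lambda\in\C^*)
\]
preserve weights and multiply $\rho_0$ by $|\lambda|^2$. Both kinds of
maps preserve adaptedness.

\begin{Lemma}\label{slice}
If $M\in\Cl$ and $Q|_{\zeta=0}=-\bw+2z\bz+z^2\bze+\W(3)$, then $M$ is
adapted.
\end{Lemma}

\begin{proof}
Clearly~\eqref{rank1} holds. Since $M$ is real, we may conjugate the
equation $w=Q|_{\zeta=0}$ and solve it for $w$. This gives, on
$\{\bze=0\}$:
\[
Q=-\bw+2z\bz+\bz^2\zeta+\W(3),\qquad
Q_z=2\bz+\W(2),\qquad
Q_\zeta=\bz^2+\W(3).
\]
Give weight $1$ to a new variable $q$. The substitution
$(\bz,\bw)\mapsto(q,w):=(Q_z,Q)$ is an invertible weighted homogeneous
map plus terms of higher weight, hence so is its inverse. As
$Q_\zeta-\frac14Q_z^2=\W(3)$ on $\{\bze=0\}$, we get:
\[
K(z,\zeta,w,q)=\tfrac14\,q^2+\W(3).
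\]
Now let $\bze$ be free again. Suppose that $Q\equiv-\bw+2m+\W(3)$ modulo
$\zeta^n$, as is the case for $n=1$. Then by~\eqref{model}:
\[
Q_\zeta=K(z,\zeta,Q,Q_z)\equiv m_z^2+\W(3)=2\,m_\zeta+\W(3)
\pmod{\zeta^n}.
\]
Integration in $\zeta$ gives the same property for $n+1$.
\end{proof}

\begin{Proposition}\label{adapted}
Let $0\in M\in\Cl$. At all $p\in M$ near $0$, there are adapted charts
$\Psi_p$ whose Taylor coefficients are $\mathcal{C}^\omega$ functions
of $p$.
\end{Proposition}

\begin{proof}
Choose linear coordinates with $T_0^cM=\{w=0\}$ and with $\partial_z$
outside the Levi kernel. Translate $p$ to the origin and take
$-\rho_z(p)\,z-\rho_w(p)\,w$ as a new $w$. On $\{\zeta=\bze=0\}$ we then
have $\rho=-2u+c\,z\bz+\Re(bz^2)+\W(3)$ with $c\in\R^*$. Taking
$(2w-bz^2)/c$ as a new $w$, we obtain:
\begin{equation}\label{sphere}
Q|_{\zeta=\bze=0}=-\bw+2z\bz+\W(3).
\end{equation}
Define $T=(T_1,T_2,T_3)$ by the expansion:
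\[
Q(z,0,\bZ)=-\overline{T}_3(\bZ)+2z\,\overline{T}_1(\bZ)
+z^2\,\overline{T}_2(\bZ)+\OO_z(3).
\]
By Lemma~\ref{HJ}, $T$ is biholomorphic. By~\eqref{sphere}, the map
$S(Z):=T(z,0,w)+(0,\zeta,0)$ belongs to $\U$. The chart
$\Psi:=T^{-1}\circ S$ is the identity on $\{\zeta=0\}$. Hence, on
$\{\zeta=0\}$, the equation $\rho\circ\Psi=0$ reads:
\[
w=Q\big(z,0,\overline{\Psi}(\bZ)\big)
=-\overline{S}_3+2z\,\overline{S}_1+z^2\,\overline{S}_2+\OO_z(3)
=-\bw+2z\bz+z^2\bze+\W(3).
\]
By Lemma~\ref{slice}, $\Psi$ is adapted. Every step depends analytically
on $p$.
\end{proof}

\begin{Lemma}\label{equiv}
A biholomorphism $H=(f,g,h)$ fixing $0$ between two adapted hypersurfaces
belongs to $\delta_\lambda\circ\U$ for some $\lambda\in\C^*$.
\end{Lemma}

\begin{proof}
We have $\rho'\circ H=e\,\rho$, where $e$ is a unit and where $\rho$,
$\rho'$ are of the form $\rho_0+\W(3)$. Restrict this to
$z=\bz=w=\bw=0$, where $\rho$ vanishes. Putting $\bze=0$ shows that
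$h=\OO(|f|^3)$ along the $\zeta$-axis. The restricted identity then reads
$|f|^2\big(2+{\rm o}(1)\big)=0$. So $f$ and $h$ vanish on this axis, that
is, they are $\W(1)$. The weight $1$ part of the identity now gives
$h=\W(2)$.

Thus the parts of weights $1$, $0$, $2$ of $f$, $g$, $h$ form a map
$\big(zA(\zeta),\,B(\zeta),\,wC(\zeta)+z^2D(\zeta)\big)$ which preserves
$\{\rho_0=0\}$, with $B(0)=0$ and $C(0)\neq0$. Set $\lambda:=A(0)$. At
$\zeta=0$, we get:
\[
\big(-\bw+2z\bz+z^2\bze\big)C(0)+z^2D(0)
+\bw\,\overline{C}(\bze)+\bz^2\,\overline{D}(\bze)
=2\lambda z\bz\,\overline{A}(\bze)+\lambda^2z^2\,\overline{B}(\bze).
\]
The coefficients of $\bz^2$, $\bw$, $z\bz$, $z^2$ give $D=0$,
$C=|\lambda|^2$, $A=\lambda$, $B=(\lambda/\overline{\lambda})\,\zeta$.
\end{proof}

\section{\bf The Normal Form as an Ideal}\label{S-ideal}

Let $I$ denote the ideal generated by:
\[
z^5,\qquad z^4\bz^3,\qquad z^3\bz^4,\qquad z^3\bz^2\bze,\qquad
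z^3\bze^2,
\]
in whichever ring of formal series we are using. The monomials
$z^a\bz^c\bze^d$ outside $I$ are:
\begin{equation}\label{outside}
\begin{gathered}
\text{those with } a\leqslant2,\qquad\quad
\text{those with } c\leqslant2,\ d=0,\ a\in\{3,4\},\\
z^3\bze,\qquad z^4\bze,\qquad z^3\bz\bze,\qquad z^4\bz\bze,\qquad
z^3\bz^3.
\end{gathered}
\end{equation}
In a real series $G$, the coefficients of the second family are
conjugates of coefficients of the first. So~\eqref{cond} says exactly
that $G|_{\zeta=0}\in I$. We therefore introduce:
\[
\I:=(\rho_0,\zeta)+I\ \subset\ \C[[Z,\bZ]].
\]

\begin{Observation}\label{obs}
A hypersurface $\{u=F\}$ through $0$ satisfies~\eqref{cond} if and only
if one, hence any, of its defining functions belongs to $\I$.
\end{Observation}

\begin{proof}
Any defining function is a unit times $2F-2u=\rho_0+2G$. In the
coordinates $(z,\zeta,\bz,\bze,v,\rho_0)$, one sees that
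$\rho_0+2G\in\I$ means $G|_{\zeta=0}\in I$.
\end{proof}

Accordingly, a chart $\Phi$ for $M=\{\rho=0\}$, convergent or formal, is
called {\sl normal} if:
\[
\rho\circ\Phi\in\I.
\]
To test membership in $\I$, the variable $\tau:=-\bw$ is more convenient
than $v$. Set:
\[
R^\flat:=R\big(z,\,0,\,\tau+2z\bz+z^2\bze;\ \bz,\,\bze,\,-\tau\big)
=:\sum R_{a,c,d}(\tau)\,z^a\bz^c\bze^d.
\]
This is the restriction of $R$ to $\{\rho_0=\zeta=0\}$, so $R\in\I$ if
and only if $R^\flat\in I$. Thus $\I$ is defined by linear equations,
each involving finitely many Taylor coefficients of a single weight.
Moreover, $\I$ is stable under $\partial_v=i\partial_w-i\partial_{\bw}$,
which annihilates its generators.

\section{\bf The Linearized Equation}\label{S-linear}

For $k\geqslant0$, let $\X_k$ be the space of formal holomorphic vector
fields $X=f\partial_z+g\partial_\zeta+h\partial_w$ with $f$, $g$, $h$
homogeneous of weights $k-1$, $k-2$, $k$. For $X\in\X_k$, the series:
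\[
L(X):=(X+\overline{X})\rho_0=2\Re\big(-h+2\,m_zf+m_z^2\,g\big)
\]
is real and of weight $k$. We call {\sl initial values} of a vector
field the ten real numbers contained in:
\[
\Im h(0);\qquad f(0);\qquad g(0),\ f_z(0);\qquad f_w(0);\qquad
\Im h_{ww}(0).
\]
These five groups concern $\X_0,\dots,\X_4$ respectively.

\begin{Proposition}\label{linear}
For every real formal series $R$ homogeneous of weight $k$, there is a
unique $X\in\X_k$ with $R+L(X)\in\I$ and, if $k\leqslant4$, with
prescribed initial values in the corresponding group. Each coefficient
of $X$ is an $\R$-linear function of these values and of finitely many
coefficients of $R$.
\end{Proposition}

\begin{proof}
We first note that a {\em real} series $R$ belongs to $\I$ if and only
if:

\smallskip
(A)\ \ $R_{a,c,d}=0$ for $a\leqslant2$ and $d\geqslant1$;

(B)\ \ $R_{a,c,0}=0$ for $\min(a,c)\leqslant2$ and for $a=c=3$;

(C)\ \ $R_{3,0,1}=R_{4,0,1}=R_{3,1,1}=R_{4,1,1}=0$.

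\smallskip\noindent
Indeed, the substitution $\tau=iv-z\bz$ turns $R^\flat|_{\bze=0}$ into a
real series in $(z,\bz,v)$, and it respects ideals generated by monomials
in $z,\bz$. A real series divisible by $z^3$ is divisible by $\bz^3$, so
the claim follows from~\eqref{outside}. We also see that (B) amounts to
one {\em real} equation for each monomial $z^a\bz^cv^e$ with $(a,c)$ as
listed.

We impose (A), (B), (C) on $R+L(X)$. By~\eqref{model}:
\begin{equation}\label{Lflat}
\begin{aligned}
L(X)^\flat={}&\big[-h+2(\bz+z\bze)f+(\bz+z\bze)^2g\big]
&&\text{with $f,g,h$ at }(z,0,\tau+2z\bz+z^2\bze)\\
&+\big[-\overline{h}+2z\,\overline{f}+z^2\,\overline{g}\big]
&&\text{with $\overline{f},\overline{g},\overline{h}$ at }
(\bz,\bze,-\tau).
\end{aligned}
\end{equation}
The terms of $X$ divisible by $\zeta$ occur only in the second bracket,
where they correspond one-to-one to the monomials in (A). So (A)
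determines them uniquely once $X|_{\zeta=0}$ is known. What remains is a
finite real linear system for $X|_{\zeta=0}$, made of (B), (C) and the
initial conditions.

\smallskip\noindent{\em The system is square.}
Put $s:=1+t+t^2$. The numbers of real unknowns, of real equations (B)
and of real equations (C) are the coefficients of $t^k$ in:
\[
\frac{1}{1-t^2}\cdot\frac{2s}{1-t},\qquad
\frac{1}{1-t^2}\Big(\frac{2s}{1-t}-s^2+t^6\Big),\qquad
\frac{2t^3(1+t)^2}{1-t^2}.
\]
The first series minus the other two equals:
\[
\frac{s^2-t^6-2t^3(1+t)^2}{1-t^2}=1+2t+4t^2+2t^3+t^4,
\]
and this counts the initial values.

\smallskip\noindent{\em The system is injective.}
Assume that $L(X)\in\I$ and that all initial values vanish. Evaluate
$f,g,h$ at $(z,0,\tau)$ and denote $\partial_\tau$ by a prime. By
Taylor's formula, the first bracket of~\eqref{Lflat} is:
\[
\begin{aligned}
-h&+\bz\,(2f-2zh')+\bz^2(g+4zf'-2z^2h'')
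+\bz^3\big(2zg'+4z^2f''-\tfrac43z^3h'''\big)\\
&+\bze\,(2zf-z^2h')+\bz\bze\,(2zg+6z^2f'-2z^3h'')
\qquad\bmod\ (\bz^4,\ \bz^2\bze,\ \bze^2).
\end{aligned}
\]
Expand $f(z,0,\tau)=\sum f_a(\tau)z^a$, and likewise $g$ and $h$. Set
$\varphi^*(\tau):=\overline{\varphi}(-\tau)$, so that
$(\varphi')^*=-(\varphi^*)'$. The second bracket does not contribute to
(C), and it contributes $\sum_c\bz^c(-h_c^*+2zf_c^*+z^2g_c^*)$ to (B).
We read off three groups of equations, labelled by $acd$.

The first group is:
\[
h_2\eq{200}g_0^*,\qquad f_3\eq{310}h_2',\qquad 2f_3\eq{401}h_2'.
\]
It gives $h_2'=0$. Since $g_0(0)=0$, we get $g_0=h_2=0$.

The second group is:
\[
\begin{gathered}
h_1\eq{100}2f_0^*,\qquad g_1^*\eq{210}2h_1'-2f_2,\qquad
2f_2\eq{301}h_1',\\
g_3\eq{320}2h_1''-4f_2',\qquad g_3\eq{411}h_1''-3f_2'.
\end{gathered}
\]
The last three equations give $h_1''=f_2'=\frac12h_1''$, so $h_1''=0$.
Since $f_0(0)=f_0'(0)=0$, we get $f_0=h_1=f_2=g_1=0$.

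The third group is:
\[
\begin{gathered}
h_0^*\eq{000}-h_0,\qquad f_1^*\eq{110}h_0'-f_1,\qquad
g_2\eq{311}h_0''-3f_1',\\
g_2+g_2^*\eq{220}2h_0''-4f_1',\qquad
g_2'\eq{330}\tfrac23h_0'''-2f_1''.
\end{gathered}
\]
The first three equations give $g_2^*=2h_0''-3f_1'$. The fourth becomes
$h_0''=2f_1'$, and then the fifth becomes $h_0'''=0$. By the first
equation, $h_0(0)$ and $h_0''(0)$ are purely imaginary, hence zero. By
the second, $h_0'(0)=2\Re f_1(0)=0$. So $h_0=f_1=g_2=0$.

Finally, the equations $a00$, then $a10$, then $a20$ give $h_a=0$, then
$f_a=0$, then $g_a=0$, for all $a\geqslant3$. The system is square and
injective, hence invertible.
\end{proof}

\section{\bf Formal Normal Charts}

\begin{Proposition}\label{formal}
Let $M=\{u=F\}$ be adapted, and let $\alpha\in\C$, $r\in\R$. There is a
unique formal normal chart $\phi_{\alpha,r}=(z+f,\zeta+g,w+h)\in\U$ with:
\[
f_w(0)=\alpha,\qquad\Im h_{ww}(0)=r.
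\]
Each of its coefficients is a universal polynomial in $\alpha$,
$\overline{\alpha}$, $r$ and finitely many coefficients of $F$.
\end{Proposition}

\begin{proof}
Take $\rho:=2F-2u=\rho_0+\W(3)$, and write $\phi=\Id+X_3+X_4+\cdots$ with
$X_k\in\X_k$. Up to weight $2$, the series $\rho\circ\phi$ equals
$\rho_0\in\I$. Its part of weight $k\geqslant3$ is $R_k+L(X_k)$, where
$R_k$ is the part of weight $k$ of the real series
$\rho\circ(\Id+X_3+\cdots+X_{k-1})$. So Proposition~\ref{linear}
determines $X_3,X_4,\dots$ in turn.
\end{proof}

\section{\bf Convergence}\label{S-conv}

\begin{Theorem}\label{conv}
If $M\in\Cl$ is adapted, every $\phi_{\alpha,r}$ converges.
\end{Theorem}

To prove this, we consider formal normal charts at all points at once.
Take the charts $\Psi_p$ of Proposition~\ref{adapted}. By
Lemma~\ref{equiv}, the charts $\Psi_p\circ\Psi_0^{-1}$ are adapted too,
so we may assume that $\Psi_0=\Id$. After shrinking $M$, set:
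\[
P:=M\times\C^*\times\C\times\R,\qquad\dim_\R P=10.
\]
For $x=(p,\lambda,\alpha,r)\in P$, apply Proposition~\ref{formal} to the
adapted hypersurface $(\Psi_p\circ\delta_\lambda)^{-1}(M)$ with the data
$(\alpha,r)$, and call the result $\phi_x$. Then:
\[
\Phi_x:=\Psi_p\circ\delta_\lambda\circ\phi_x
\]
is a formal normal chart at $p$ whose Taylor coefficients are
$\mathcal{C}^\omega$ functions on $P$. For $\xi\in T_xP$, the derivative
$\partial_\xi\Phi_x$ is taken coefficient by coefficient.

\begin{Assertion}\label{field}
There is a $\mathcal{C}^\omega$ vector field $\xi$ on $P$ such that
$\partial_{\xi(x)}\Phi_x=i\,\partial_w\Phi_x$ for all $x$.
\end{Assertion}

\begin{proof}
Fix $x$, and consider the real vector space of formal holomorphic vector
fields:
\[
V:=\big\{X\colon\ (X+\overline{X})(\rho\circ\Phi_x)\in\I\big\}.
\]
It contains $i\partial_w$, because $\rho\circ\Phi_x\in\I$ and
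$\partial_v\I\subset\I$.

We claim that $\dim V\leqslant10$. Since $\I$ is an ideal containing
$\rho\circ\Phi_x$, multiplying $\rho\circ\Phi_x$ by a unit does not change
$V$. So we may replace it by a series $\rho_0+\W(3)$. The lowest nonzero
component $X_k\in\X_k$ of a nonzero $X\in V$ then satisfies
$L(X_k)\in\I$. By Proposition~\ref{linear}, one of the initial values of
$X_k$, hence of $X$, is nonzero. This proves the claim.

Each coefficient of $\rho\circ\Phi_x$ involves only a finite jet of
$\Phi_x$. We may therefore differentiate the relation
$\rho\circ\Phi_x\in\I$ with respect to $x$, and the chain rule gives a
linear map:
\[
T_xP\longrightarrow V,\qquad
\xi\longmapsto(\partial_Z\Phi_x)^{-1}\,\partial_\xi\Phi_x.
\]
Suppose that the $2$-jet of $\partial_\xi\Phi_x$ vanishes. As
$\Phi_x(0)=p$, the $p$-component of $\xi$ is zero. So $\xi$ annihilates
the $2$-jet of $\delta_\lambda\circ\phi_x$, in which $\lambda$,
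$\lambda\alpha$ and $|\lambda|^2r$ appear, and $\xi=0$. Our linear map is
thus injective, hence bijective.

Let $\xi(x)$ be the preimage of $i\partial_w$. It solves the linear
system $j^2(\partial_\xi\Phi_x)=j^2(i\partial_w\Phi_x)$, which is
injective and has $\mathcal{C}^\omega$ coefficients. By Cramer's rule,
$\xi(x)$ is $\mathcal{C}^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Write $\phi:=\phi_{\alpha,r}$ and $\phi(z,0,w)=\sum\gamma_a(w)\,z^a$. Let
$x(t)$ be the integral curve of $\xi$ with $x(0)=(0,1,\alpha,r)$. It is
$\mathcal{C}^\omega$, and $\Phi_{x(0)}=\phi$. By Assertion~\ref{field}:
\[
\partial_t^{\,n}\,\Phi_{x(t)}=(i\partial_w)^n\,\Phi_{x(t)}
\qquad(n\geqslant0).
\]
Hence $\gamma_a(it)$ is the Taylor series at $t=0$ of the coefficient of
$z^a\zeta^0w^0$ in $\Phi_{x(t)}$, which is a $\mathcal{C}^\omega$
function of $t$. So every $\gamma_a$ converges.

It remains to recover $\phi$ from
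$\Gamma(z,w):=\gamma_0(w)+z\,\gamma_1(w)+z^2\gamma_2(w)$. Take
$\rho=\rho_0+\W(3)$. For $Y\in\C^3$ near $0$, define holomorphic functions
$E_a(\bz,\bze,\tau,Y)$ by:
\[
\rho\big(\Gamma(z,\tau+2z\bz+z^2\bze),\,Y\big)
=E_0+z\,E_1+z^2E_2+\OO_z(3).
\]
Since $(\rho\circ\phi)^\flat\in I\subset(z^3)$, the formal series
$Y=\overline{\phi}(\bz,\bze,-\tau)$ solves $E_0=E_1=E_2=0$. As $\phi\in\U$,
we have $\Gamma(z,0)=\big(z+\OO(2),\,\OO(1),\,0\big)$. So at the point
$\big(\Gamma(z,0),0\big)$:
\[
\rho_{\bw}=-1+\OO_z(1),\qquad
\rho_{\bz}=2z+\OO_z(2),\qquad
\rho_{\bze}=z^2+\OO_z(3).
\]
With the columns in this order, $\partial(E_0,E_1,E_2)/\partial Y$ is
triangular at the origin, with diagonal $(-1,2,1)$. By the implicit
function theorem, the system has only one formal solution vanishing at
the origin, and this solution converges.
\end{proof}

\section{\bf Consequence of Normalization on Dependent Jets}

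The conditions~\eqref{cond} do not mention the multiples of $\zeta\bze$.
These are controlled by Levi degeneracy.

\begin{Proposition}\label{dependent}
For a hypersurface $\{u=F\}\in\Cl$, the conditions~\eqref{cond} are
equivalent to~\eqref{NF}. In particular, they imply that it is adapted.
\end{Proposition}

\begin{proof}
Visibly, \eqref{NF} implies $G|_{\zeta=0}\in I$. Conversely,
assume~\eqref{cond}. Then $G|_{\zeta=0}$ is divisible by $z^3$, and it
remains so after any small translation $v\mapsto v+t$.
Lemma~\ref{slice} gives $G(z,\zeta,\bz,\bze,v+t)=\W(3)$ for each $t$.
Putting $v=0$, we get:
\begin{equation}\label{O3}
G=\OO_{z,\bz}(3).
\end{equation}
By~\eqref{cond} and reality, the monomials of $G$ that are not divisible
by $\zeta\bze$ are as displayed in~\eqref{NF}. Together with~\eqref{O3},
this gives $G\in\nn^5$, where $\nn:=(z,\zeta,\bz,\bze)$. It remains to
find the multiples of $\zeta\bze$ of degrees $5$ and $6$ in these four
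variables.

Since $v=i\bw-iF$ on the hypersurface and $F_v\in\nn^5$, we have
$Q\equiv-\bw+2F|_{v=i\bw}$ modulo $\nn^7$. In the
determinant~\eqref{Levi}, the entries $Q_{z\bw}$, $Q_{\zeta\bw}$ lie in
$\nn^4$, and their cofactors lie in $\nn$. Therefore:
\[
F_{z\bz}\,F_{\zeta\bze}\equiv F_{z\bze}\,F_{\zeta\bz}\pmod{\nn^5}.
\]
The function $m$ satisfies this equation exactly, and
$(m_{z\bz},m_{z\bze},m_{\zeta\bz},m_{\zeta\bze})\equiv(1,z,\bz,0)$ modulo
$\nn^2$. Hence:
\[
G_{\zeta\bze}\equiv\bz\,G_{z\bze}+z\,G_{\zeta\bz}\pmod{\nn^5}.
\]
The right side lies in $\nn^4$, so $G$ contains no multiple of
$\zeta\bze$ of degree $5$. Its part of degree $5$ is thus
$2\Re\{z^3\bze^2F_{3,0,0,2}\}$, and the congruence becomes
$G_{\zeta\bze}\equiv2\Re\{6\,z^2\bz\bze\,F_{3,0,0,2}\}$. This gives the
term $2\Re\{3\,z^2\bz\zeta\bze^2F_{3,0,0,2}\}$ in degree $6$.
By~\eqref{O3}, the other multiples of $\zeta\bze$ lie in
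$\zeta\bze\,(z,\bz)^3\,\nn^2$.
\end{proof}

\section{\bf Existence and Uniqueness of Normal Form}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf (1)} By Proposition~\ref{adapted}, we may assume that $M$ is
adapted. The normal chart $\phi_{0,0}$ converges by Theorem~\ref{conv}.
By Observation~\ref{obs} and Proposition~\ref{dependent}, its inverse
sends $M$ to a hypersurface~\eqref{NF}.

\smallskip\noindent{\bf (2)}
The maps~\eqref{shape} form a subgroup of $\U$. Indeed, $f_w(0)$ is
additive under composition in $\U$, and $h_{ww}(0)$ is additive among the
maps with $f_w(0)=0$. If one of these maps normalizes $M$, then $M$ is
adapted, because its image is. If $M$ is adapted,
Proposition~\ref{formal} shows that $\phi_{0,0}^{-1}$ is the one and only
normalizing map in this subgroup.

\smallskip\noindent{\bf (3)}
Normal forms also satisfy $u=z\bz+\OO(3)$. Any biholomorphism fixing $0$
between two such hypersurfaces has first and third components:
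\[
\lambda z+\mu\zeta+\beta w+\OO(2),\qquad c\,w+\eta(z,\zeta,w)+\OO(3),
\]
with $c\in\R^*$ and $\eta$ quadratic. At order $2$, they satisfy:
\[
c\,z\bz+\Re\eta(z,\zeta,iv)=|\lambda z+\mu\zeta+i\beta v|^2.
\]
So $\mu=0$ and $c=|\lambda|^2$. If $\beta=0$, then moreover
$\eta=i\sigma w^2$ with $\sigma\in\R$.

Start with the normal chart obtained in (1). Compose it on the right with
a dilation, then with a chart $\phi_{\alpha,0}$, then with a chart
$\phi_{0,r}$, each time of the current normal form. These three steps
keep it normal, and they allow us to achieve in turn $\lambda=1$,
$\beta=0$, $\sigma=0$. The inverse of the resulting chart is the required
map.

Two such maps differ by an equivalence $H$ between two normal forms, with
$z'=z+\OO(2)$ and $w'=w+\OO(3)$. By Lemma~\ref{equiv}, $H\in\U$. Thus $H$
and $\Id$ are two normal charts in $\U$ for the same adapted hypersurface,
both with $\alpha=r=0$. By Proposition~\ref{formal}, $H=\Id$.
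\end{proof}

\end{document}
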